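# Optimal truncation of the Riemann–Siegel formula: a proof of Berry's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1995 Berry predicted, by formal arguments, the high orders of the Riemann–Siegel series. He also predicted that truncation after about $2\pi t$ terms leaves an error of order $e^{-\pi t}$. We prove both predictions. For every $t\ge2\pi$, the formula with $\lfloor2\pi t\rfloor$ correction terms gives $Z(t)$ to within $4.4\,e^{-\pi t}$. We also determine the leading term of this error and give explicit bounds at every order.

## 1. Introduction

Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function. Throughout,
$$t\ge2\pi,\qquad a=\sqrt{t/2\pi},\qquad \tau=1/a,\qquad N=\lfloor a\rfloor,\qquad p=a-N,$$
so that $\pi t=2\pi^2a^2$. The Riemann–Siegel formula is
$$Z(t)=2\sum_{n\le N}\frac{\cos(\theta(t)-t\log n)}{\sqrt n}+\frac{(-1)^{N-1}}{\sqrt a}\Big(\sum_{k<K}\frac{C_k(p)}{a^k}+R_K(t)\Big).\tag{1}$$
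The coefficients are uniquely determined by the requirement that $R_K=O_K(a^{-K})$ for every $K$.

### Previous results

Siegel [10, §2] obtained an error $O(e^{-ct})$, with $c$ of order $10^{-8}$, for a different arrangement of the series. He asked for the exact order of the error as a function of the number of terms. Gabcke [8] gave very good explicit bounds for roughly the first ten remainders. Generalizations valid to any fixed order are in [7, 9].

The best all-order bounds known to me are due to Arias de Reyna [1]. They concern the expansion (3) below, which underlies (1). In the critical strip they are
$$O\big(\Gamma(k/2)(2a)^{-k}\big)\ \text{ for the terms},\qquad O\big(\Gamma(K/2)(a/1.1)^{-K}\big)\ \text{ for the remainder},$$
with explicit constants. From them he states an attainable accuracy of $e^{-2t/\pi}$ in [2, §3.3].

Berry [3] argued formally, with numerical support, that the true base is $\sqrt2\,\pi a$. He found an oscillating formula for the late coefficients. He concluded that the series diverges, with least term near $K=2\pi t$ and remainder of order $e^{-\pi t}$ there. I know of no previous proof of these predictions.

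### New results

Put
$$T_K=K^{1/4}\,\Gamma\big(\tfrac{K+1}2\big)(\pi t)^{-K/2},\qquad \varepsilon_n=(-1)^{(n^2-1)/8}\quad(n\text{ odd}).$$

**Theorem 1.** For all $t\ge2\pi$ and $K\ge1$ we have $|R_K(t)|\le7T_K$. For $K=\lfloor2\pi t\rfloor$, the error in (1) satisfies
$$a^{-1/2}|R_K(t)|<4.4\,e^{-\pi t}.$$

**Theorem 2 (Berry's formula).** Uniformly for $0\le p<1$ and $k\ge2$,
$$C_k(p)=\frac{\Gamma(k/2)}{(\sqrt2\,\pi)^{k+1}}\big(f_k(p)+O(k^{-1/2})\big),$$
where
$$f_k(p)=\sum_{n=1,3,5,\dots}\varepsilon_ne^{-n^2/4}\times\begin{cases}\sin(n\sqrt k)\sin(n\pi p),&k\text{ even},\\ \cos(n\sqrt k)\cos(n\pi p),&k\text{ odd}.\end{cases}$$
For every $p$ we have $\limsup_k|f_k(p)|>0$. Hence the series diverges for every $t\ge 2\pi$, and the constant $\pi$ in $T_K$ cannot be increased.

**Theorem 3.** (a) Uniformly for $t\ge2\pi$ and $K\ge2$,
$$R_K(t)\ll\frac{\Gamma(K/2)}{(\pi t)^{K/2}}\cdot\frac{a}{1+|a-\sqrt K/(2\pi)|}.$$
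(b) If $\mu=\sqrt K-\sqrt{2\pi t}$ stays bounded as $t\to\infty$, then
$$R_K(t)=e^{-\pi t}\big(\Omega(p,\mu)+O(t^{-1/2})\big),$$
where
$$\Omega(p,\mu)=-\frac{\sin2\pi(p^2-p-\frac1{16})}{2\cos2\pi p}+\frac1\pi\sum_{n\in\mathbb Z,\ n\text{ odd}}\frac{\varepsilon_n\,e^{\mu^2-(\mu+\pi p-\pi n/4)^2}}{4p-n}.$$
The singularities at $p=\frac14,\frac34$ are removable.

Since $\Omega(0,0)=\frac12\sin\frac\pi8\ne0$, the resulting bound $O(t^{-1/4}e^{-\pi t})$ for the error in (1) at $K=\lfloor2\pi t\rfloor$ is best possible. Berry also derived a formal expression for the remainder near the least term; I have not compared its form with $\Omega$.

Two further results appear along the way. Proposition 5 replaces Arias de Reyna's base $a/1.1$ by $\sqrt2\,\pi a$ throughout $0<\sigma<1$. Proposition 8 gives one asymptotic formula for $R_K(t)$, uniform in both $K$ and $t$, which answers Siegel's question for the standard arrangement (1). For small $K$, Gabcke's constants remain better than ours.

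### Method

The plan comes from Demailly's treatment [6] of the divergent series in the Brent–McMillan algorithm. He changes variables in a double integral to get a single integral with a fixed density. He then writes the truncation error exactly in terms of that density, and studies the density where the error integral concentrates.

We do the same for Riemann's integral. Our double integral comes from Cauchy's formula, as in [10, 1]. The new step is to collapse the Cauchy contour onto the branch cut and rescale the other variable. The two sides of the cut then give Gaussians $e^{\pm2\pi^2\xi^2}$, which can be treated on different contours. Exact remainder formulas of this general kind go back to Berry and Howls [4].

Implied constants are absolute unless stated otherwise.

## 2. An exact formula for the remainder

Let $s=\sigma+it$ with $0<\sigma<1$. We use Riemann's integral formula [10, 1]:
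$$\mathcal R(s)=\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{2i\sin\pi x}\,dx,\qquad Z(t)=2\operatorname{Re}\big(e^{i\theta(t)}\mathcal R(\tfrac12+it)\big).$$
The path is a line of slope one, directed downwards, that crosses $(0,1)$.

For $u\notin(-\infty,-1]$ define
$$h(u)=\frac12+\frac{u-\log(1+u)}{u^2}=\frac12+\int_0^1\frac{x\,dx}{1+xu},\tag{2}$$
$$G(u,w)=(1+u)^{-\sigma}e^{2\pi iw^2h(u)},\qquad \kappa(v)=\frac{e^{-i\pi/8}}{2i\sin\pi v}.$$
Let $\ell=e^{i\pi/4}\mathbb R$, directed upwards, and let $\theta_0=t\log a-t/2-\pi/8$. Move the path past the poles $1,\dots,N$ and put $x=a+w$. This gives
$$\mathcal R(s)=\sum_{n\le N}n^{-s}+(-1)^{N-1}a^{-\sigma}e^{-i\theta_0}J,\qquad J=\int_{\frac12-p+\ell}G(\tau w,w)\kappa(p+w)\,dw.$$
Write $G(u,w)=\sum_kG_k(w)u^k$ for $|u|<1$. Each $G_k$ is a polynomial times $e^{2\pi iw^2}$. Define $D_k$ and $J_K$ by
$$D_k=\int_{\frac12-p+\ell}w^kG_k(w)\kappa(p+w)\,dw,\qquad J=\sum_{k<K}D_k\tau^k+J_K.\tag{3}$$
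This is the expansion studied in [1]. Riemann's evaluation of $D_0$ (see [10, §1] and [1]) reads
$$D_0=\frac{e^{2\pi i(p^2-p-1/16)}+i\sqrt2\sin\pi p}{2\cos2\pi p}.\tag{4}$$

Put $q(y)=\frac12(y^2-1)-\log y$, which is nonnegative for $y>0$. For real $c$ and $0<\arg\xi<\pi/2$, define the density
$$\Phi_c(\xi)=\int_0^\infty y^{-\sigma}e^{2\pi i\xi^2q(y)}\,\kappa\big(c+(1+y)\xi\big)\,dy.$$
The exponential has modulus at most one, and $|\sin\pi v|\ge\sinh(\pi|\operatorname{Im}v|)$. So $\Phi_c$ is holomorphic. Using $\int_0^\infty y^{-\sigma}(1+y)^{-1}dy=\pi/\sin\pi\sigma$, we get
$$|\Phi_c(\xi)|\le\frac1{2\sin(\pi\sigma)\operatorname{Im}\xi},\qquad \Phi_c(\xi)\ll_\sigma e^{-\pi\operatorname{Im}\xi}\quad\text{if }\operatorname{Im}\xi\ge1.\tag{5}$$

**Proposition 4.** Let $\omega=e^{\pi i(\sigma-1/2)}$. For $K\ge1$,
$$J_K=\frac{\tau^K}{2\pi}\int_0^{\infty e^{i\pi/4}}\big(\omega e^{-2\pi^2\xi^2}+\bar\omega e^{2\pi^2\xi^2}\big)\,\xi^K\left(\frac{(-1)^K\Phi_p(\xi)}{1+\tau\xi}-\frac{\Phi_{-p}(\xi)}{1-\tau\xi}\right)d\xi.\tag{6}$$

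*Proof.* By definition, $J_K$ is the integral of $\kappa(p+w)$ against
$$Q(w)=G(\tau w,w)-\sum_{k<K}G_k(w)(\tau w)^k.$$
Since $Q(0)=0$, the path can be moved to $\ell$, even when $p=0$.

Fix $w\in\ell\setminus\{0\}$. Then $G(u,w)=(1+u)^{-\sigma}e^{-2\pi|w|^2h(u)}$. This is $O(|u|^{-\sigma})$ at infinity, where $h\to\frac12$. It is $O(|1+u|^{-\sigma})$ at $-1$, where $\operatorname{Re}h\to+\infty$. We may therefore collapse Cauchy's integral onto the cut. With $G_\pm$ the boundary values from above and below,
$$Q(w)=\frac1{2\pi i}\int_{-\infty}^{-1}\Big(\frac{\tau w}u\Big)^K\,\frac{G_+(u,w)-G_-(u,w)}{u-\tau w}\,du.$$

Substitute $u=-1-y$ and $w=(1+y)\xi$. On the two sides of the cut $u^2h(u)=q(y)\mp\pi i$, so
$$G_\pm=e^{\mp\pi i\sigma}y^{-\sigma}e^{2\pi i\xi^2q(y)}e^{\pm2\pi^2\xi^2}.$$
Also $u-\tau w=-(1+y)(1+\tau\xi)$ and $dw=(1+y)\,d\xi$. Integrating first in $y$ gives
$$J_K=\frac{\tau^K}{2\pi}\int_\ell\big(\omega e^{-2\pi^2\xi^2}+\bar\omega e^{2\pi^2\xi^2}\big)\frac{(-\xi)^K\Phi_p(\xi)}{1+\tau\xi}\,d\xi,$$
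where $\Phi_p$ is defined by the same integral on the lower half of $\ell$.

Fubini's theorem applies. Indeed, with $r=|\xi|$, the integrand of the double integral is
$$O\big(r^Ky^{-\sigma}/\sinh(\pi(1+y)r/\sqrt2)\big),$$
whose $r$-integral is $O_K(y^{-\sigma}(1+y)^{-K-1})$.

Finally, $\kappa$ is odd, so $\Phi_p(-\xi)=-\Phi_{-p}(\xi)$. Folding $\ell$ at the origin gives (6). ∎

## 3. Explicit bounds in the critical strip

**Proposition 5.** For $0<\sigma<1$ and $K\ge2$,
$$|J_K|\le\frac{1.25}{1-\sigma}\,T_K.$$
For $\sigma=\frac12$ we have
$$|J_K|\le1.66\,T_K\quad(K\ge1),\qquad |J_K|\le0.226\,T_K\quad(K\ge39),\qquad |J|<1.$$

*Proof.* We have $q(1)=q'(1)=0$ and $q''=1+y^{-2}$. So $q\ge(y-1)^2$ on $(0,1]$ and $q\ge\frac12(y-1)^2$ on $[1,\infty)$. On $(0,1)$ apply Chebyshev's integral inequality to the decreasing function $y^{-\sigma}/(1+y)$ and the increasing function $e^{-\beta(1-y)^2}$. For $\beta>0$ this gives
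$$\int_0^\infty\frac{y^{-\sigma}e^{-\beta q(y)}}{1+y}\,dy\le B\sqrt{\frac\pi\beta},\qquad B=\frac12\int_0^1\frac{y^{-\sigma}dy}{1+y}+\frac1{2\sqrt2}.$$
Here $B\le0.854/(1-\sigma)$. For $\sigma=\frac12$ we have $B=\frac\pi4+\frac1{2\sqrt2}<1.14$. Taking $\beta=2\pi r^2\sin2\psi$ yields
$$|\Phi_c(re^{i\psi})|\le\frac B{2\pi r^2\sin\psi\,\sqrt{2\sin2\psi}}.\tag{7}$$

Let $0<\varphi<\pi/4$. In (6), rotate the path of the $\omega$ term to $\arg\xi=\varphi$, and that of the $\bar\omega$ term to $\arg\xi=\frac\pi2-\varphi$. This is allowed by (5), since each Gaussian has modulus at most one in the sector swept out. On $\arg\xi=\psi$ we have $|1+\tau\xi|\ge1$ and $|1-\tau\xi|\ge\sin\psi$. Thus
$$|J_K|\le\frac{\tau^K}{2\pi}\sum_{\psi\in\{\varphi,\frac\pi2-\varphi\}}\Big(1+\frac1{\sin\psi}\Big)\int_0^\infty r^Ke^{-2\pi^2r^2\cos2\varphi}\sup_c|\Phi_c(re^{i\psi})|\,dr.\tag{8}$$
For $K\ge2$, inserting (7) gives
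$$|J_K|\le\frac B{8\pi}\,\frac{\Gamma(\frac{K-1}2)(\pi t)^{-K/2}}{(\sin2\varphi)^{1/2}(\cos2\varphi)^{(K-1)/2}}\sum_\psi\Big(\frac1{\sin\psi}+\frac1{\sin^2\psi}\Big).$$

Choose $\sin^2\varphi=1/(K+1)$. Then $(\cos2\varphi)^{-(K-1)/2}\le e$ and $\sin2\varphi=2\sqrt K/(K+1)$. Therefore
$$|J_K|\le\frac{e}{4\sqrt2\,\pi}B\gamma_KT_K,\qquad \gamma_K=\frac{K+1}{K-1}\sqrt{\frac{K+1}K}\Big(1+\frac1{\sqrt{K+1}}+\frac2K\Big).$$
The sequence $\gamma_K$ decreases, with $\gamma_2<9.47$ and $\gamma_{39}<1.29$. Since $e/(4\sqrt2\,\pi)<0.153$, the bounds for $K\ge2$ follow.

For $K=1$ and $\sigma=\frac12$, use (8) with $\varphi=\pi/6$ and the first bound in (5). This gives $|J_1|\le4.25\,\tau/(4\pi^{3/2})<0.2\,\tau<T_1$.

Finally, on the line $w=\frac12-p+xe^{i\pi/4}$ we have $|\kappa(p+w)|\le\frac12$, because $|\cos(\alpha+i\alpha)|^2=\cos^2\alpha+\sinh^2\alpha\ge1$. Integrating $|e^{2\pi iw^2}|$ along this line gives
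$$|D_0|\le\frac{e^{\pi(1/2-p)^2}}{2\sqrt2}<0.78.$$
So $|J|\le|D_0|+|J_1|<1$. ∎

From now on $\sigma=\frac12$, so $\omega=1$.

## 4. The gamma factor, and the proof of Theorem 1

Put $E=e^{i(\theta-\theta_0)}$. The bracket in (1) equals $2\operatorname{Re}(EJ)$. The function $\theta$ contains a known exponentially small term $\frac12\arctan e^{-\pi t}$ (see [10, 5]), which we must retain.

**Lemma 6.** Let $F=E\,(1-ie^{-\pi t})^{1/2}$. There are constants $b_0=1,b_1,b_2,\dots$ such that, for $j,M\ge1$,
$$F=\sum_{0\le j<M}b_jt^{-j}+F_M,\qquad |b_j|\le\frac{\Gamma(j)}{\pi(\sqrt3\,\pi)^j},\qquad |F_M|\le\frac{\Gamma(M)}{2(\sqrt3\,\pi t)^M}.$$
Moreover $|E-F|\le\frac12e^{-\pi t}$ and $E-F=\frac i2e^{-\pi t}(1+O(1/t))$.

*Proof.* On $\mathbb C\setminus(-\infty,0]$ define
$$S(z)=\left(\frac{\Gamma(z+\frac12)}{\sqrt{2\pi}\,z^ze^{-z}}\right)^{1/2},$$
taken positive for $z>0$. In $|\arg z|\le2\pi/3$ it tends to $1$ at infinity and to $2^{-1/4}$ at zero. The reflection formula gives
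$$1/S(-z)=S(z)(1+e^{\pm2\pi iz})^{1/2}\qquad(\pm\operatorname{Im}z>0).\tag{9}$$
So $|S|\le1$ on the imaginary axis. By Phragmén–Lindelöf, $|S|\le1$ for $\operatorname{Re}z\ge0$.

The identity $e^{2i\theta}=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)$ gives $E^2=(1+ie^{-\pi t})S(it)^2$. By (9), $F=1/S(-it)$, the sign being fixed by letting $t\to\infty$.

Let $\mathcal F(z)=S(z)$ for $|\arg z|<\pi/3$, and $\mathcal F(z)=1/S(-z)$ in the complementary sector. This function is bounded and tends to $1$ at infinity. By (9), its jump $\Delta$ across the rays $\arg z=\pm\pi/3$ satisfies $|\Delta(z)|\le e^{-\sqrt3\pi|z|}$. With suitable orientations, Cauchy's formula gives
$$\mathcal F(z)=1+\frac1{2\pi i}\int_{\text{both rays}}\frac{\Delta(v)}{z-v}\,dv.$$
Put $z=it$ and use
$$\frac1{z-v}=\sum_{j=1}^{M-1}\frac{v^{j-1}}{z^j}+\frac{v^{M-1}}{z^{M-1}(z-v)}.$$
The distances from $it$ to the two rays are $t/2$ and $t$. This gives the bounds for $b_j$ and $F_M$, since $3/(2\pi)<\frac12$.

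The last assertions follow from
$$E-F=\frac{iEe^{-\pi t}}{1+\sqrt{1-ie^{-\pi t}}},$$
in which the square root has real part at least one. ∎

Take $M=\lceil K/2\rceil$ and multiply the expansions of $F$ and $J$. By uniqueness of the coefficients in (1), $C_k=2\operatorname{Re}\sum_jb_j(2\pi)^{-j}D_{k-2j}$, and
$$R_K=2\operatorname{Re}\Big(J_K+\sum_{1\le j<K/2}b_jt^{-j}J_{K-2j}+F_MJ+(E-F)J\Big).\tag{10}$$

**Proof of Theorem 1.** Put $x=(K+1)/2$. Log-convexity gives $\Gamma(j)\Gamma(x-j)\le\Gamma(x-1)$ for $1\le j\le x-1$. The sum over $j$ in (10) is empty for $K\le2$. For $K\ge3$ its modulus is at most
$$\frac{1.66}\pi\cdot\frac{T_K}{x-1}\sum_{j\ge1}3^{-j/2}\le\frac{1.45\,T_K}{K-1}.$$
Also $|F_MJ|\le3^{-K/4}T_K$, because $\Gamma(M)\le2\Gamma(x)$. Therefore
$$|R_K|\le6T_K+e^{-\pi t}\quad(K\ge1),\qquad |R_K|\le0.53\,T_K+e^{-\pi t}\quad(K\ge39).\tag{11}$$

Put $b=K/2$. Stirling's lower bound and the inequality $S(b)\le1$ give
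$$b^be^{-b}\le\Gamma(b+\tfrac12)\le\sqrt{2\pi}\,b^be^{-b}.$$
Since $(\pi t)^be^{-\pi t}\le b^be^{-b}$, we have $e^{-\pi t}\le T_K$. Thus $|R_K|\le7T_K$.

Now let $K=\lfloor2\pi t\rfloor$. Then $K\ge39$, $K^{1/4}\le\sqrt{2\pi a}$ and $0\le\pi t-b<\frac12$. The inequality $\log y\le y-1$ gives
$$(b/\pi t)^be^{-b}\le e^{-\pi t}e^{(\pi t-b)^2/(\pi t)}<1.013\,e^{-\pi t}.$$
Hence $T_K\le6.37\sqrt a\,e^{-\pi t}$. The result follows from (11), since $0.53\cdot6.37+1<4.4$. ∎

## 5. The density at infinity

Define
$$m(v)=\frac{i\sin\pi v}{\sqrt2\cos2\pi v}.$$
For $\operatorname{Im}v>0$, expansion in a geometric series gives
$$m(v)=-\frac1{\sqrt2}\sum_{n=1,3,5,\dots}\varepsilon_ne^{\pi inv},\qquad\text{so}\qquad m(v)\ll\frac1{\operatorname{Im}v}.\tag{12}$$
Let $\Lambda$ be the segment $[0,1+i]$ followed by the half-line $\{X+i:X\ge1\}$.

**Lemma 7.** Uniformly for $\xi\in\Lambda\setminus\{0\}$ and real $c$,
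$$\Phi_c(\xi)=\frac{m(2\xi+c)}{\xi}+O(|\xi|^{-2}).$$

*Proof.* For bounded $\xi$ this follows from (5) and (12). So let $\xi=X+i$ with $X\ge3$. Since $q(1+u)=u^2h(u)$, the substitution $y=1+w/\xi$ gives
$$\xi\Phi_c(\xi)=\int_{-\xi}^{\infty\xi}A(w)\,\kappa(2\xi+c+w)\,dw,\qquad A(w)=G(w/\xi,w).$$

Let $P$ be the path that runs horizontally from $-\infty-i$ to $-1-i$, and then diagonally through $0$ to $\infty e^{i\pi/4}$. We deform our path into the part of $P$ that starts at $-\xi$. In the region swept out, $\operatorname{Im}(2\xi+c+w)\ge1$, so $\kappa$ is holomorphic and bounded there. The function $A$ vanishes at $-\xi$ and has Gaussian decay in the sector $\arg\xi\le\arg w\le\pi/4$. This justifies the deformation.

On the new path $A(w)\ll e^{-|w|}$, as we check on its three pieces.

- On the segment from $-1-i$ to $0$ we have $|w/\xi|<\frac12$, so $A$ is bounded.
- Beyond $0$ we have $\operatorname{Re}(w/\xi)\ge0$. So $\operatorname{Re}h\ge\frac12$ by (2), and $|A|\le e^{-\pi|w|^2}$.
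- On the horizontal piece, $x=w+\xi$ lies in $(0,X-1]$, and
$$|A(w)|=|A(-1-i)|\Big(\frac x{X-1}\Big)^{4\pi X-1/2}\ll e^{-(X-1-x)}.$$

We also have $e^{2\pi iw^2}\ll e^{-|w|}$ on $P$. For $|w|\le|\xi|^{1/3}$, Taylor's formula gives
$$A(w)=e^{2\pi iw^2}\Big(1+O\Big(\frac{|w|+|w|^3}{|\xi|}\Big)\Big).$$
Together these estimates give
$$\xi\Phi_c(\xi)=\int_Pe^{2\pi iw^2}\kappa(2\xi+c+w)\,dw+O(1/|\xi|).$$

Insert $\kappa(v)=-e^{-i\pi/8}\sum_{n=1,3,\dots}e^{\pi inv}$, which converges uniformly for $\operatorname{Im}v\ge1$. In each term $P$ can be replaced by $\ell$, and
$$\int_\ell e^{2\pi iw^2+\pi inw}\,dw=\frac{e^{i\pi/4-\pi in^2/8}}{\sqrt2}=\frac{e^{i\pi/8}\varepsilon_n}{\sqrt2}.$$
By (12), the sum is $m(2\xi+c)$. ∎

## 6. A uniform asymptotic formula

Put
$$\rho=\rho_K=\frac{\sqrt K}{2\pi},\qquad g_K=\frac{\Gamma(K/2)}{(2\pi^2)^{K/2}},\qquad L_K=\frac a{1+|a-\rho_K|},$$
so that $g_K\tau^K=\Gamma(K/2)(\pi t)^{-K/2}$. Define
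$$H(\xi)=\frac{(-1)^Km(2\xi+p)}{1+\tau\xi}-\frac{m(2\xi-p)}{1-\tau\xi},\qquad I_K=\int_{\mathbb R+i}e^{-4\pi^2(\xi-\rho)^2}H(\xi)\,d\xi.$$

**Proposition 8.** Uniformly for $t\ge2\pi$ and $K\ge2$, we have $I_K\ll L_K$ and
$$R_K(t)=\frac{g_K\tau^K}{\sqrt\pi}\Big(\operatorname{Re}I_K+O\big(L_KK^{-1/2}\big)\Big)-e^{-\pi t}\operatorname{Im}D_0.\tag{13}$$

*Proof.* **Step 1: elementary estimates.** The inequality $\log y\le y-1$ gives, for $r>0$,
$$r^Ke^{-2\pi^2r^2}\le\rho^Ke^{-2\pi^2\rho^2}e^{-2\pi^2(r-\rho)^2}.\tag{14}$$
Apply this with $K-2$ in place of $K$; the case $K-2=0$ is trivial. Stirling's formula and $|\rho_K-\rho_{K-2}|\le1$ give
$$r^{K-2}e^{-2\pi^2r^2}\ll g_KK^{-1/2}e^{-(r-\rho)^2}.\tag{15}$$

Let $W(\xi)=\xi^{K-1}e^{-2\pi^2\xi^2}$. For large $K$ and $|\delta|\le2K^{1/6}$, the formulas of Taylor and Stirling give
$$W(\rho+\delta)=\sqrt\pi\,g_K\,e^{-4\pi^2\delta^2}\Big(1+O\big((1+|\delta|^3)K^{-1/2}\big)\Big).\tag{16}$$

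Let $\Lambda'$ be the reflection of $\Lambda$ in the diagonal. On $\Lambda$, $\Lambda'$ and $\mathbb R+i$ we have $|a\pm\xi|\ge1/\sqrt2$. Also $|a-\rho|\le|a\pm\xi|+\big||\xi|-\rho\big|$. Hence, on these three paths,
$$|1\pm\tau\xi|^{-1}\ll L_K\big(1+\big||\xi|-\rho\big|\big).\tag{17}$$
In particular $I_K\ll L_K$.

**Step 2: the remainder $J_K$.** In (6), move the term with $e^{-2\pi^2\xi^2}$ to $\Lambda$ and the other term to $\Lambda'$. The regions swept out lie in $\operatorname{Im}\xi\ge1$, and the relevant Gaussian has modulus at most one in each. Where $\operatorname{Im}\xi\ge|\xi|/2$, the density decays exponentially by (5). Elsewhere the Gaussian decays. So the deformations are valid.

On its new path each Gaussian is $O(e^{-2\pi^2|\xi|^2})$, and $|d\xi|\le\sqrt2\,d|\xi|$. On $\Lambda'$ we have $\Phi_c\ll|\xi|^{-2}$ by (5). On $\Lambda$ we use Lemma 7. By (15) and (17),
$$\tau^{-K}J_K=\frac1{2\pi}\int_\Lambda W(\xi)H(\xi)\,d\xi+O(g_KL_KK^{-1/2}).$$

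For large $K$, apply (16) on the part of $\Lambda$ where $|\operatorname{Re}\xi-\rho|\le K^{1/6}$. On the rest of $\Lambda$, $r=|\xi|$ satisfies $|r-\rho|\ge K^{1/6}-1$, and (12), (15), (17) give
$$WH\ll g_KL_KK^{-1/2}(1+r)(1+|r-\rho|)\,e^{-(r-\rho)^2}.$$
This part is absorbed in the error term, as are the corresponding tails of $I_K$. We obtain
$$J_K=\frac{g_K\tau^K}{2\sqrt\pi}\big(I_K+O(L_KK^{-1/2})\big).\tag{18}$$
For bounded $K\ge2$ both integrals are $O(L_K)$, so (18) holds then too. In particular $J_K\ll g_K\tau^KL_K$. This last bound also holds for $K=1$, by Proposition 5.

**Step 3: the other terms of (10).** For $1\le j<K/2$ we have
$$L_{K-2j}\le(1+j)L_K,\qquad \Gamma(j)\Gamma(K/2-j)\ll K^{-1/2}\,\Gamma(K/2).$$
The second estimate follows from log-convexity on $1\le j\le(K-1)/2$. So the sum over $j$ in (10) is
$$\ll g_K\tau^KL_KK^{-1/2}\sum_{j\ge1}(1+j)3^{-j/2}\ll g_K\tau^KL_KK^{-1/2}.$$
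The term $F_MJ\ll3^{-K/4}T_K$ obeys the same bound, because $L_K\ge1/(2+\rho)$.

By Lemma 6 and $J=D_0+O(\tau)$,
$$2\operatorname{Re}\big((E-F)J\big)=-e^{-\pi t}\operatorname{Im}D_0+O(\tau e^{-\pi t}).$$
Finally, (14) at $r=a$ gives $g_K\tau^K\gg\rho^{-1}e^{-\pi t}e^{2\pi^2(a-\rho)^2}$. Since $\rho\le a(1+|a-\rho|)$, it follows that
$$e^{-\pi t}\ll g_K\tau^KL_K,\qquad \tau e^{-\pi t}\ll g_K\tau^KL_KK^{-1/2}.\tag{19}$$
Inserting these estimates and (18) in (10) proves (13). ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Fix $K=k$ and $p$, multiply (13) by $a^k$, and let $N\to\infty$. Then $a^kR_k\to C_k(p)$ and $L_k\to1$. By (17) and dominated convergence, $I_k$ tends to its value at $\tau=0$.

We evaluate that limit using (12) and
$$\int_{\mathbb R+i}e^{-4\pi^2(\xi-\rho)^2+2\pi in\xi}\,d\xi=\frac{e^{in\sqrt k-n^2/4}}{2\sqrt\pi}.$$
Its real part is
$$\frac1{2\sqrt{2\pi}}\sum_{n=1,3,\dots}\varepsilon_ne^{-n^2/4}\Big(\cos n(\sqrt k-\pi p)-(-1)^k\cos n(\sqrt k+\pi p)\Big)=\frac{f_k(p)}{\sqrt{2\pi}}.$$
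This proves the asymptotic formula.

For each parity of $k$, $f_k(p)$ is a continuous $2\pi$-periodic function of $\sqrt k$. Its first harmonic has amplitude $e^{-1/4}\sin\pi p$ or $e^{-1/4}\cos\pi p$, so at least one of the two functions is not identically zero. Along either parity, $\sqrt k$ tends to infinity with gaps tending to zero, so it accumulates at every point modulo $2\pi$. Hence $\limsup|f_k(p)|>0$, and the terms $C_k(p)a^{-k}$ are unbounded. The optimality of the constant $\pi$ follows from $C_K(p)a^{-K}=R_K-R_{K+1}$. ∎

**Proof of Theorem 3.** Part (a) follows from Proposition 8 and (19).

In part (b), implied constants may depend on the bound for $\mu=2\pi(\rho-a)$. We have $L_K\le a$ and $\sqrt K\asymp a$. Since $\tau^KW(a)=\tau e^{-\pi t}$, formula (16) with $\delta=a-\rho$ gives
$$\sqrt\pi\,g_K\tau^K=\tau\,e^{\mu^2-\pi t}(1+O(\tau)).$$

The first term of $H$ contributes $O(1)$ to $I_K$. Indeed, $|1+\tau\xi|\ge1$ for $\operatorname{Re}\xi\ge0$, and the rest of the line contributes an exponentially small amount. In the second term put $v=p+2(\xi-a)$. Then $m(2\xi-p)=m(v+2N)=m(v)$, and (13) becomes
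$$e^{\pi t}R_K=\frac1\pi\operatorname{Re}\int_{\mathbb R+2i}U(v)\,dv-\operatorname{Im}D_0+O(\tau),\qquad U(v)=\frac{e^{\mu^2-(\mu+\pi p-\pi v)^2}\,m(v)}{v-p}.\tag{20}$$

We have $\overline{U(\bar v)}=-U(v)$. Therefore
$$\frac1\pi\operatorname{Re}\int_{\mathbb R+2i}U=\frac1{2\pi}\Big(\int_{\mathbb R+2i}-\int_{\mathbb R-2i}\Big)U=-i\sum\operatorname{Res}U.$$
Suppose $p\ne\frac14,\frac34$. The pole at $v=p$ contributes
$$-i\,m(p)=\frac{\sin\pi p}{\sqrt2\cos2\pi p}.$$
By (4), this combines with $-\operatorname{Im}D_0$ to give the first term of $\Omega$.

The other poles are at $v=n/4$ with $n$ odd. Since $\sqrt2\cos(\pi n/4)=\varepsilon_n$, the residue of $-i\,m$ there is $-\varepsilon_n/(4\pi)$. So this pole contributes
$$\frac{\varepsilon_n\,e^{\mu^2-(\mu+\pi p-\pi n/4)^2}}{\pi(4p-n)}.$$
Thus the main term of (20) is $\Omega(p,\mu)$. That main term is real-analytic in $p$, so the singularities of $\Omega$ are removable and the result also holds at $p=\frac14,\frac34$. ∎
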